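\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Recurrence along the primes without nilsequences]
{Multiple recurrence and convergence along the primes without nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wooley and Ziegler proved the polynomial Szemer\'edi theorem along the shifted
primes, and the norm convergence of polynomial multiple ergodic averages along
the primes. We deduce both results from their counterparts over the integers.
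The only number theory used is the fundamental lemma of the sieve and the prime
number theorem in a fixed progression. The proof needs no nilmanifolds, no
Host--Kra structure theory and no inverse theorem for the Gowers norms. It also
covers commuting transformations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, polynomials have integer coefficients, and
$\E_{n\le N}$ is the average over $[N]=\Z\cap[1,N]$. A \emph{system} is a
measure-preserving action $(T^v)_{v\in\Z^\ell}$ on a probability space
$(X,\mu)$, and $T^vf=f\circ T^v$. We write $e(x)=e^{2\pi ix}$ and
\[
\nu_z(n)=\prod_{p\le z}\frac p{p-1}\,1_{p\nmid n}.
\]

\begin{theorem}\label{thm:conv}
Given a system, polynomials $P_1,\dots,P_k\colon\Z\to\Z^\ell$ and functions
$f_1,\dots,f_k\in L^\infty(\mu)$, put $u(n)=\prod_jT^{P_j(n)}f_j$. Then
\[
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}u(p)
=\lim_{w\to\infty}\lim_{N\to\infty}\E_{n\le N}\,\nu_w(n)u(n),
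\]
and all these limits exist in $L^2(\mu)$.
\end{theorem}

\begin{theorem}\label{thm:rec}
Let $E\subset\Z^\ell$ have positive upper Banach density, let
$P_1,\dots,P_k\colon\Z\to\Z^\ell$ be polynomials vanishing at $0$, and let
$b\in\{1,-1\}$. Then
\[
E\cap(E-P_1(p-b))\cap\dots\cap(E-P_k(p-b))\ne\emptyset
\]
for a set of primes $p$ of positive lower relative density.
\end{theorem}

\subsection*{Previous proofs}
After special cases due to S\'ark\"ozy \cite{Sar}, to Frantzikinakis, Host and
Kra \cite{FHK1} and to others, Wooley and Ziegler
\cite[Theorems 1.1 and 1.2]{WZ} proved recurrence and convergence for $\ell=1$.
They used the structure theory of Host--Kra and Leibman \cite{HK,Lei}, the
majorant of Tao and Ziegler \cite{TZ}, and Green and Tao's theorem on the
M\"obius function and nilsequences \cite{GTmob}. The last of these rests on
quantitative equidistribution in nilmanifolds \cite{GTorb}.

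For general $\ell$, Bergelson, Leibman and Ziegler \cite{BLZ} proved linear
recurrence. Frantzikinakis, Host and Kra \cite{FHK2} treated all polynomials,
their convergence result becoming unconditional with Walsh's theorem
\cite{Wal}. Theirs is the simplest earlier proof that we know. It is a short
deduction from the Gowers uniformity of the von Mangoldt function $\Lambda$,
but that uniformity requires \cite{GTlin,GTorb,GTmob} and the inverse theorem
of Green, Tao and Ziegler \cite{GTZ}. Recent quantitative versions \cite{KMTT}
also use the Gowers uniformity of the primes.

\subsection*{What is new}
The theorems are known; the proof is new. It uses none of the results just
listed except Walsh's theorem, and no nilmanifold enters even through the
results we quote. Their place is taken by Proposition \ref{prop:key}, a
bilinear estimate with a short elementary proof. We obtain no rate of
convergence, and we do not prove the Gowers uniformity of $\Lambda$.

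Besides textbook analysis, we use only the following four inputs.

\begin{enumerate}
\item[(A)] \emph{Convergence over the integers} (Walsh \cite{Wal}; in this
form, Zorin-Kranich \cite[Theorem 1.1]{ZK}). For polynomials
$P_j\colon\Z^r\to\Z^\ell$ and $f_j\in L^\infty(\mu)$, the averages of
$\prod_jT^{P_j(n)}f_j$ converge in $L^2(\mu)$ along every F\o lner sequence in
$\Z^r$, and the limit does not depend on the sequence.

\item[(B)] \emph{Recurrence over the integers} (Bergelson and Leibman
\cite{BL}). If $\mu(A)>0$ and the polynomials $P_j\colon\Z\to\Z^\ell$ vanish at
$0$, then $\mu(A\cap\bigcap_jT^{-P_j(n)}A)>0$ for some $n\ge1$. With it we use
Furstenberg's correspondence principle \cite{Fur}: if $E\subset\Z^\ell$ has
positive upper Banach density, there are a system and a set $A$ with
$\mu(A)>0$ such that $\mu(A\cap\bigcap_jT^{-v_j}A)>0$ implies
$E\cap\bigcap_j(E-v_j)\ne\emptyset$.

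\item[(C)] \emph{The fundamental lemma of the sieve} \cite[Lemma 6.3]{IK}. Let
$B_p$ be events indexed by a set of primes $p\le z$. Let $g$ be multiplicative
with $0\le g(p)\le\min(\kappa/p,1-1/\kappa)$, and let $D\ge z\ge2$. The
probability that no $B_p$ occurs is
\[
\bigl(1+O_\kappa(e^{-\log D/\log z})\bigr)\prod_p(1-g(p))
+O\Bigl(\sum_{d\le D}\Bigl|\Pr\Bigl(\bigcap_{p\mid d}B_p\Bigr)-g(d)\Bigr|\Bigr),
\]
where $d$ runs over the squarefree products of these primes.

\item[(D)] \emph{The prime number theorem} in progressions to a fixed modulus,
and Mertens' estimate $\prod_{p\le z}(1-1/p)\asymp1/\log z$.
\end{enumerate}

\subsection*{The argument and its sources}
Consider the integers up to $N$ with no prime factor below $N^\delta$. The
sieve shows that $u$ has nearly the right average over them. The composite ones
contribute a bilinear sum in $u(mn)$, and what remains is the primes. The
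bilinear sum has only $O(1/\delta)$ times the mass of the primes, so a saving
of $o(1)$ is enough. Proposition \ref{prop:key} provides that saving.

Sieving first, so as to need less from a bilinear estimate, is a familiar
device; see \cite{DFI}. Lemma \ref{lem:pet} is Bergelson's PET induction
\cite{Ber}, used as in \cite{WZ,FHK2}, and Lemma \ref{lem:sieve} is a variant
of an estimate of Tao and Ter\"av\"ainen \cite{TT}. We prove both. The proof of
Proposition \ref{prop:key} uses small primes as Daboussi and K\'atai do
\cite{Kat}, and lowers degrees in the spirit of Peluse \cite{Pel}. Its use of
the differences of $1/a$ adapts an argument of Jenvey on strongly stationary
systems \cite{Jen}; see also \cite{FH}. The passage to recurrence follows
\cite{WZ,FHK2}, with a uniformity argument of the kind found in \cite{BHMP}.

\section{Correlations}

A bounded function $G$ from $\Z^r$ to a Hilbert space has \emph{mean}
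$\Av G=\Av_nG(n)$ if its averages along every F\o lner sequence converge to
this value. If $G(n,y)$ and all its slices $G(n,\cdot)$ have means, then
\begin{equation}\label{eq:fubini}
\Av_n\Av_yG(n,y)=\Av_{n,y}G(n,y).
\end{equation}
To see this, pair each set of a F\o lner sequence for $n$ with a sufficiently
large box for $y$.

A \emph{basic correlation} on $\Z^r$ is a function
$n\mapsto\int\prod_jT^{P_j(n)}f_j\,d\mu$, for any system, any polynomials $P_j$
and any real $f_j\in L^\infty(\mu)$. A \emph{correlation} is a finite real
linear combination of functions $n\mapsto\Av_yc(n,y)$, where $c$ is a basic
correlation on some $\Z^r\times\Z^{r'}$, $r'\ge0$.

A product of basic correlations is a basic correlation for the product system.
By (A) and \eqref{eq:fubini}, correlations are therefore closed under sums,
products, polynomial substitutions, and taking the mean in some of the
variables. Every correlation has a mean, which can be computed one variable at
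a time in any order. We use these facts without comment.

\subsection*{Gowers norms}
Fix $s\ge1$. Let $\Omega_N$ be the set of $(n,h)\in\Z\times\Z^s$ such that
$n+\omega\cdot h\in[N]$ for all $\omega\in\{0,1\}^s$. Up to translation, these
are the lattice points in a dilate of a fixed convex polytope. Thus
$(\Omega_N)$ is a F\o lner sequence, and the proportion of $\Omega_N$ on which
some $h_i$ vanishes is $O_s(1/N)$. For a complex function $\alpha$ on $[N]$,
put $\Delta_h\alpha(n)=\alpha(n)\overline{\alpha(n+h)}$ and
\[
\|\alpha\|_{U^s[N]}^{2^s}
=\E_{(n,h)\in\Omega_N}\Delta_{h_1}\cdots\Delta_{h_s}\alpha(n).
\]
A uniformly bounded family of real functions $c$ on $\Z$ is
\emph{anti-uniform} if there are $s$ and $C$ such that
\begin{equation}\label{eq:anti}
|\E_{n\le N}\,\alpha(n)c(n)|\le C\|\alpha\|_{U^s[N]}
\end{equation}
for all $N$, all $\alpha$ and all members $c$. Linear combinations of the
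members, with coefficients bounded in $\ell^1$, again form an anti-uniform
family.

\begin{lemma}\label{lem:pet}
If $c$ is a correlation on $\Z\times\Z^r$, then its slices $c(\cdot,y)$,
$y\in\Z^r$, form an anti-uniform family.
\end{lemma}

\begin{proof}
It suffices to find $s,C$ that work for all basic correlations $c$ on $\Z$ with
at most $k$ factors, degrees at most $d$, and $|f_j|\le1$. Extend $\alpha$ by
zero outside $[N]$. Let $J$ index the nonconstant $P_j$, and let $P_*$ have
least degree among these (take $P_*=0$ if $J$ is empty). By Cauchy--Schwarz in
$L^2(\mu)$ and the invariance of $\mu$,
\[
\Bigl|\sum_n\alpha(n)c(n)\Bigr|^2
\le\Bigl\|\sum_n\alpha(n)\prod_{j\in J}T^{P_j(n)}f_j\Bigr\|^2
=\sum_{|h|<N}\sum_n\Delta_h\alpha(n)\,c_h(n),
\]
where
\[
c_h(n)=\int\prod_{j\in J}T^{P_j(n)-P_*(n)}f_j\cdot T^{P_j(n+h)-P_*(n)}f_j\,d\mu .
\]

The \emph{type} of a list of polynomials is $(t_d,\dots,t_1)$, where $t_i$
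counts the distinct leading coefficients of its members of degree $i$. If
$J\ne\emptyset$, then passing from $c$ to any $c_h$ preserves $t_i$ for
$i>\deg P_*$ and lowers it for $i=\deg P_*$. So the type decreases in the
lexicographic well-order. The new list has at most $2k$ members, so it has one
of finitely many types.

By induction on the type, for all $k$ at once, there is $i=i(k,d)$ such that
all the polynomials are constant after $i$ steps, whatever the shifts
$h_1,\dots,h_i$. Applying Cauchy--Schwarz in the shifts at each step, and once
more at the end, gives
\[
|\E_{n\le N}\,\alpha(n)c(n)|^{2^{i+1}}
\ll\frac1{N^{i+2}}\sum_{h_1,\dots,h_i}
\Bigl|\sum_n\Delta_{h_1}\cdots\Delta_{h_i}\alpha(n)\Bigr|^2
\ll\|\alpha\|_{U^{i+1}[N]}^{2^{i+1}}.\qedhere
\]
\end{proof}

\subsection*{Bessel's inequality}
Let $G$ map $\Z$ to the unit ball of a Hilbert space and have a mean along
every arithmetic progression. If $g_i$ are nonzero real periodic functions,
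pairwise orthogonal with respect to $\Av$, then
\begin{equation}\label{eq:bessel}
\sum_i\frac{\|\Av(g_iG)\|^2}{\Av g_i^2}\le1 .
\end{equation}
The functions $p1_{p\mid n}-1$ are orthogonal and have mean square $p-1$. Hence
\begin{equation}\label{eq:tk}
\sum_p\frac1p\,\|\Av_nG(pn)-\Av_nG(n)\|^2\le1 .
\end{equation}

\section{The bilinear estimate}

Let $u$ be as in Theorem \ref{thm:conv}. By multilinearity we assume from now
on that the $f_j$ are real and $|f_j|\le1$. Remove from $u(mn)$ its
$Q$-periodic part in $n$, and form the resulting kernel:
\[
u_Q(m,n)=\tfrac12\bigl(u(mn)-\Av_iu(m(n+Qi))\bigr),\qquad
F_Q(x,y)=\Av_m\langle u_Q(m,x),u_Q(m,y)\rangle .
\]
The inner product is a correlation in $(m,x,y,Q)$. The kernel $F_Q$ is positive
semidefinite and bounded by $1$. In each variable it has mean zero on every
residue class modulo $Q$.

\begin{proposition}\label{prop:key}
As $w\to\infty$, we have $\Av_{x,y}F_{w!}(x,y)^2\to0$.
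\end{proposition}

The starting point is that a prime can be moved from $n$ to $m$:
$u_{pQ}(m,pn)=u_Q(pm,n)$. So \eqref{eq:tk}, applied in the variable $m$, gives
\begin{equation}\label{eq:dil}
\sum_p\frac1p\,|F_{pQ}(px,py)-F_Q(x,y)|^2\le1\qquad\text{for all }x,y,Q.
\end{equation}
Thus $F$ is nearly invariant under dilations. Dilation by $a$ turns a frequency
$\theta$ into $\theta/a$. Since no iterated difference of $1/a$ vanishes, a
correlation cannot depend on $a$ in this way unless $\theta$ is rational.
Step 1 below makes this precise.

\begin{proof}
For $j\ge0$ and $h\in\Z^j$ define the correlation
\[
\gamma_j(h,t,Q)=\Av_n\prod_{\omega\in\{0,1\}^j}
F_Q(n+\omega\cdot h,\;n+t+\omega\cdot h).
\]
It is bounded by $1$. As a function of one coordinate $h_i$ it has the form
$\Av_nG(n)G(n+h_i)$. Hence it is positive definite in each $h_i$, and
\begin{equation}\label{eq:rec}
\Av_{h'}\gamma_{j+1}\bigl((h,h'),t,Q\bigr)=\gamma_j(h,t,Q)^2 .
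\end{equation}
It is also positive definite, and hence even, in $t$, because products of
positive semidefinite kernels are positive semidefinite. By Herglotz's theorem,
every positive definite $\psi$ on $\Z$ is the Fourier transform of a positive
measure of mass $\psi(0)$. In particular
\begin{equation}\label{eq:pd}
0\le\Av_t\psi(t)\le\Av_t\psi(rt)\qquad(r\in\N).
\end{equation}

Let $\mm$ be an invariant mean on the multiplicative semigroup $\N$, for
instance an ultrafilter limit of the averages over the divisors of $n!$. For a
correlation $G(h,t,Q)$ and $q,r\in\N$, put
\[
\cL_{q,r}G=\mm_Q\Av_{h,t}G(qh,rt,Q),\qquad \cL G=\mm_q\mm_r\,\cL_{q,r}G .
\]
The functional $\cL$ is linear and positive with $\cL1=1$, so it satisfies the
Cauchy--Schwarz inequality. It is unchanged when any one of $h$, $t$, $Q$ is
multiplied by a positive integer.

\medskip\noindent
\textbf{Step 1: if $\cL\gamma_j=0$, then $\cL(\gamma_j^2)=0$.}
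Write $\gamma=\gamma_j$ and
\[
B(a)=\cL\bigl[\gamma(h,t,Q)\,\gamma(ah,at,aQ)\bigr]\qquad(a\in\N).
\]
We have $0\le B(a)\le1$ by \eqref{eq:pd}, and we must show that $B(1)=0$. Since
$\sum_p1/p$ diverges, it suffices to prove
\begin{equation}\label{eq:two}
\sum_p\frac{|B(p)-B(1)|^2}p<\infty
\qquad\text{and}\qquad
\sum_{a\ge1}\frac{B(a)}a<\infty .
\end{equation}

Define $\gamma^{(p)}$ like $\gamma$, but with $pn$ in place of $n$. For all
$h,t,Q$, the bounds \eqref{eq:tk} and \eqref{eq:dil} give, respectively,
\[
\sum_p\frac{|\gamma^{(p)}(h,t,Q)-\gamma(h,t,Q)|^2}p\le1,\qquad
\sum_p\frac{|\gamma^{(p)}(ph,pt,pQ)-\gamma(h,t,Q)|^2}p\le4^j .
\]
For the second, change the $2^j$ factors one at a time. Apply $\cL$ to the
partial sums. In the $p$th term of the first sum we may then replace $(h,t,Q)$
by $(ph,pt,pQ)$. The triangle inequality gives
\[
\sum_p\frac1p\,\cL\bigl[\,|\gamma(ph,pt,pQ)-\gamma(h,t,Q)|^2\,\bigr]<\infty,
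\]
and the first half of \eqref{eq:two} follows by Cauchy--Schwarz.

For the second half, fix $S\in\N$. Replacing $t$ by $S!\,t/a$ in $B(a)$, we get
$\E_{a\le S}B(a)=\cL G$, where
\[
G(h,t,Q)=\E_{a\le S}\,\gamma(h,S!\,t/a,Q)\,\gamma(ah,S!\,t,aQ).
\]
By Lemma \ref{lem:pet}, the functions $a\mapsto\gamma(ah,S!\,t,aQ)$ satisfy
\eqref{eq:anti} with $s,C$ independent of $h,t,Q,S$. Write
$\gamma(h,t,Q)=\int e(\theta t)\,d\sigma_{h,Q}(\theta)$, where $\sigma_{h,Q}$
is a positive measure of mass at most $1$. Then \eqref{eq:anti} and H\"older's
inequality give
\begin{equation}\label{eq:main}
\begin{aligned}
G(h,t,Q)^{2^s}
&\ll\int\bigl\|a\mapsto e(\theta S!\,t/a)\bigr\|_{U^s[S]}^{2^s}
\,d\sigma_{h,Q}(\theta)\\
&=\E_{(a,y)\in\Omega_S}\,\gamma\bigl(h,R(a,y)t,Q\bigr),
\end{aligned}
\end{equation}
where $R(a,y)$ is the integer
\[
R(a,y)=S!\sum_{\omega\in\{0,1\}^s}\frac{(-1)^{|\omega|}}{a+\omega\cdot y}
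=S!\int_0^1x^{a-1}\prod_{i=1}^s(1-x^{y_i})\,dx .
\]
If no $y_i$ is zero, the integrand does not vanish on $(0,1)$. Then
$R(a,y)\ne0$, and so $\cL[\gamma(h,R(a,y)t,Q)]=\cL\gamma=0$. The other pairs
$(a,y)$ form a proportion $O(1/S)$ of $\Omega_S$. Applying $\cL$ to
\eqref{eq:main}, we obtain
\[
\bigl(\E_{a\le S}B(a)\bigr)^{2^s}\le\cL\bigl(G^{2^s}\bigr)\ll1/S .
\]
Summing over dyadic ranges proves the second half of \eqref{eq:two}.

\medskip\noindent
\textbf{Step 2: if $\cL(\gamma_j^2)=0$, then $\cL_{q,r}\gamma_{j+1}=0$ for all
$q,r$.}
The function $\gamma_j^2$ is positive definite in each of $h_1,\dots,h_j,t$.
Using \eqref{eq:pd} in one variable at a time gives
$\cL_{1,1}(\gamma_j^2)\le\cL_{q,r}(\gamma_j^2)$ for all $q,r$. Hence
$\cL_{1,1}(\gamma_j^2)=0$.

Restricting a nonnegative function to a sublattice multiplies its mean by at
most the index. Both $\Av_t\gamma_{j+1}(h,rt,Q)$ and $\gamma_j^2$ are
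nonnegative, so \eqref{eq:rec} gives
\[
0\le\cL_{q,r}\gamma_{j+1}\le q^{j+1}\cL_{1,r}\gamma_{j+1}
=q^{j+1}\cL_{1,r}(\gamma_j^2)\le q^{j+1}r\,\cL_{1,1}(\gamma_j^2)=0 .
\]

\medskip\noindent
\textbf{Step 3: conclusion.}
We have $\Av_tF_Q(n,n+rt)=0$ whenever $r\mid Q$, and therefore $\cL\gamma_0=0$.
By Steps 1 and 2 and induction, $\cL_{1,1}\gamma_s=0$ for every $s\ge1$.

By Lemma \ref{lem:pet} we may apply \eqref{eq:anti} with
$\alpha(n)=c(n)=F_Q(n,n+t)$. Letting $N\to\infty$ gives
\[
\bigl(\Av_nF_Q(n,n+t)^2\bigr)^{2^s}\ll\Av_h\gamma_s(h,t,Q)
\]
for some $s$, uniformly in $t$ and $Q$. Applying $\mm_Q\Av_t$, we conclude that
$\mm_Q\Av F_Q^2=0$. In particular $\inf_Q\Av F_Q^2=0$.

Finally, if $Q\mid Q'$, then $F_{Q'}$ is obtained from $F_Q$ by subtracting the
means on residue classes modulo $Q'$, first in $x$ and then in $y$. Hence
$\Av F_{Q'}^2\le\Av F_Q^2$. Since every $Q$ divides $w!$ for large $w$, the
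proposition follows.
\end{proof}

\section{Sieve weights}

For $q\in\N$ and $b\in\Z$ put
\[
\nu_z^{q,b}(n)=\prod_{p\le z,\ p\nmid q}\frac p{p-1}\,1_{p\nmid qn+b},
\]
so that $\nu_z=\nu_z^{1,0}$. The case $q>1$ is needed only for Theorem
\ref{thm:rec}.

\begin{lemma}\label{lem:sieve}
If $0<\delta\le1/3$ and $2\le w\le z\le N^\delta$, then, uniformly in $q$ and
$b$,
\[
\|\nu_z^{q,b}-\nu_w^{q,b}\|_{U^s[N]}^{2^s}\ll_s w^{-1}+e^{-1/(6\delta)} .
\]
\end{lemma}

\begin{proof}
Expand the left side as $\sum_{I\subset\{0,1\}^s}(-1)^{|I|}E_I$, where $E_I$ is
the average over $\Omega_N$ with $\nu_z^{q,b}$ at the vertices in $I$ and
$\nu_w^{q,b}$ at the others. Fix $I$. In what follows $p\le z$ and $p\nmid q$.
Put $I_p=\{0,1\}^s$ for $p\le w$ and $I_p=I$ for $p>w$. For a random
$(n,h)\in\Omega_N$, let $B_p$ be the event that $p$ divides
$q(n+\omega\cdot h)+b$ for some $\omega\in I_p$. Then
\[
E_I=\Pr(\text{no $B_p$ occurs})\prod_p(1-1/p)^{-|I_p|}.
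\]

Let $g(p)$ be the density of $B_p$ in $(\Z/p\Z)^{s+1}$. Any two of the forms
$n+\omega\cdot h$ are linearly independent modulo $p$, so
$g(p)=|I_p|/p+O_s(p^{-2})$. Also $g(p)\le1-p^{-s-1}$, as one sees by taking
$h=0$. Thus the hypothesis of (C) holds with $\kappa=\kappa(s)$. Tiling
$\Omega_N$ by cubes of side $d$ gives
$\Pr(\bigcap_{p\mid d}B_p)=g(d)+O_s(d/N)$. By (C) with $D=N^{1/3}$,
\[
E_I=\bigl(1+O_s(e^{-1/(3\delta)})\bigr)\prod_p\frac{1-g(p)}{(1-1/p)^{|I_p|}}
+O_s\bigl(N^{-1/3}(\log N)^{2^s}\bigr).
\]
The last error is $O_s(e^{-1/(6\delta)})$, since $N\ge2^{1/\delta}$. Each factor
of the product is $1+O_s(p^{-2})$. So the product over $p>w$ is $1+O_s(1/w)$,
while the product over $p\le w$ is bounded and independent of $I$. The main
terms therefore cancel in the alternating sum.
\end{proof}

\begin{corollary}\label{cor:maj}
Given an anti-uniform family of nonnegative functions and $\eps>0$, there is
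$C_\eps$ such that
\[
\E_{n\le N}\,\beta(n)c(n)\le C_\eps\,\E_{n\le N}\,c(n)+\eps
\]
for all members $c$, all $2\le z\le N$, and $\beta=\nu_z$ or $\beta=\Lambda$.
In particular $\E_{n\le N}\,\nu_z(n)\ll1$ for $z\le N$.
\end{corollary}

\begin{proof}
Let $0<\delta\le1/3$, $w\ge2$ and $y=z^\delta$. Mertens' estimate gives
$\nu_z\ll\delta^{-1}\nu_y$. If $y\le w$, then $\nu_y\le w$. If $y>w$, use
\eqref{eq:anti} and Lemma \ref{lem:sieve} to replace $\nu_y$ by $\nu_w$, which
is at most $w$. In both cases
\[
\E_{n\le N}\,\nu_z(n)c(n)\ll\delta^{-1}w\,\E_{n\le N}\,c(n)
+\delta^{-1}\bigl(w^{-1}+e^{-1/(6\delta)}\bigr)^{2^{-s}}.
\]
Choosing $\delta$ small and then $w$ large settles the case $\beta=\nu_z$.

On $[N]$ we have $\Lambda\ll\nu_{\sqrt N}$, except at powers of primes
$p\le\sqrt N$. These contribute $O(N^{-1/2}\log N)$ to the average. This
settles the case $\beta=\Lambda$ for large $N$, and small $N$ is covered by
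enlarging $C_\eps$.
\end{proof}

We can now put prime weights into Proposition \ref{prop:key}.

\begin{proposition}\label{prop:II}
With $W=w!$,
\[
\lim_{w\to\infty}\ \limsup_{M,N\to\infty}\ \max_{2\le z\le M}\
\E_{m\le M}\,\nu_z(m)\,\bigl\|\E_{n\le N}\,\Lambda(n)u_W(m,n)\bigr\|^2=0 .
\]
\end{proposition}

\begin{proof}
Call a nonnegative quantity \emph{negligible} if its upper limit as
$M,N\to\infty$ tends to $0$ as $w\to\infty$. Put
$K(x,y)=\E_{m\le M}\langle u_W(m,x),u_W(m,y)\rangle$. Expanding the square
shows that $\E_{x,y\le N}K(x,y)^2$ is the average of a correlation over
$[M]^2\times[N]^2$. These boxes form a F\o lner sequence however $M$ and $N$
tend to infinity. So the average tends to $\Av F_W^2$, and it is negligible by
Proposition \ref{prop:key}.

Apply Corollary \ref{cor:maj} in $x$ and then in $y$. It shows that
$\E_{x,y\le N}\Lambda(x)\Lambda(y)K(x,y)^2$ is negligible. By Cauchy--Schwarz,
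so is
\[
\E_{x,y\le N}\,\Lambda(x)\Lambda(y)K(x,y)
=\E_{m\le M}\bigl\|\E_{n\le N}\,\Lambda(n)u_W(m,n)\bigr\|^2 .
\]
A third application of the corollary, in $m$, inserts the weight $\nu_z(m)$.

In each application the function concerned is nonnegative. It is also a
combination, with coefficients bounded in $\ell^1$, of slices of one fixed
correlation that has $W$ among its variables. By Lemma \ref{lem:pet}, the
constants $C_\eps$ are therefore independent of $w$, $M$ and $N$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}

Put $L_w=\Av(\nu_wu)$, which exists by (A). We shall prove that
\begin{equation}\label{eq:goal}
\lim_{w\to\infty}\limsup_{N\to\infty}
\bigl\|\E_{n\le N}\,\Lambda(n)u(n)-L_w\bigr\|=0 .
\end{equation}
This shows that the averages $\E_{n\le N}\Lambda(n)u(n)$ form a Cauchy
sequence, and that $L_w$ tends to its limit. The theorem follows, because the
prime number theorem gives
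$\sum_{n\le N}|\Lambda(n)/N-1_{n\text{ prime}}/\pi(N)|\to0$.

Fix $0<\delta\le1/3$ and $w\ge2$, and put $W=w!$ and $v=u-L_w$. Then
$\|v\|\le2$ and $\Av(\nu_wv)=0$. Below, $o(1)$ refers to $N\to\infty$ with the
other parameters fixed, and implied constants depend only on $u$.

Put $z=N^\delta$ and $V=\prod_{p\le z}(1-1/p)$. Then $\rho=V\nu_z$ is the
indicator of the integers with no prime factor $p\le z$. By Mertens' estimate
and Corollary \ref{cor:maj},
\begin{equation}\label{eq:rough}
V\log N\ll\frac1\delta,\qquad
\sum_{m\le N}\frac{\rho(m)}m\ll\frac1\delta,\qquad
\sum_{m\le x}\rho(m)\ll Vx\quad(x\ge z).
\end{equation}

\subsection*{The decomposition}
Since $\rho$ is completely multiplicative,
\[
\rho(x)\log x=\sum_{mn=x}\rho(m)\rho(n)\Lambda(n).
\]
Multiply by $v(x)$ and average over $x\le N$. Only terms with $m\le N/z$
contribute. In these we may drop the factor $\rho(n)$. Indeed, this changes the
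sum by $O(\pi(z)\log N)=O(z/\delta)$ for each of $O(VN/z)$ values of $m$, and
$V=o(1)$. Thus
\[
\Sigma_0:=\E_{x\le N}\,\rho(x)(\log x)v(x)
=\sum_{m\le N/z}\frac{\rho(m)}m\,\E_{n\le N/m}\,\Lambda(n)v(mn)+o(1).
\]

The term $m=1$ is the one we want. In the others $m>z$, and we write
\[
v(mn)=\Av_iv(m(n+Wi))+2u_W(m,n).
\]
The first summand is bounded and $W$-periodic in $n$, and $N/m\ge z$. For this
summand (D) lets us replace $\Lambda$ by $\nu_w$, uniformly in $m$. Hence
\begin{equation}\label{eq:split}
\E_{n\le N}\,\Lambda(n)u(n)-L_w=\Sigma_0-\Sigma_1-2\Sigma_2+o(1),
\end{equation}
where
\begin{align*}
\Sigma_1&=\sum_{z<m\le N/z}\frac{\rho(m)}m\Av_n\nu_w(n)v(mn),\\
\Sigma_2&=\sum_{z<m\le N/z}\frac{\rho(m)}m\,\E_{n\le N/m}\,\Lambda(n)u_W(m,n).
\end{align*}

\subsection*{The sum $\Sigma_0$}
By Cauchy--Schwarz, replacing $\log x$ by $\log N$ costs $O(V^{1/2})=o(1)$. Put
$\alpha=\nu_z-\nu_w$. Since $\Av(\nu_wv)=0$, we get
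\[
\Sigma_0=V\log N\cdot\E_{x\le N}\,\alpha(x)v(x)+o(1).
\]
Now $|\E_{x\le N}\alpha(x)|=\|\alpha\|_{U^1[N]}$. Also
$\E_{y\le N}|\alpha(y)|\ll1$, so Lemma \ref{lem:pet} gives
\[
\|\E_{x\le N}\,\alpha(x)u(x)\|^2
=\E_{y\le N}\,\alpha(y)\,\E_{x\le N}\,\alpha(x)\langle u(x),u(y)\rangle
\ll\|\alpha\|_{U^s[N]} .
\]
By Lemma \ref{lem:sieve}, there is $c_0>0$ depending only on $u$ such that
\begin{equation}\label{eq:S0}
\limsup_{N\to\infty}\|\Sigma_0\|
\ll\delta^{-1}\bigl(w^{-1}+e^{-1/(6\delta)}\bigr)^{c_0}.
\end{equation}

\subsection*{The sum $\Sigma_1$}
Consider the periodic function
$\tau_N(x)=\sum_{z<m\le N/z}\rho(m)1_{m\mid x}$. Once $z\ge w$, we have
$\nu_w(mn)=\nu_w(n)$ whenever $\rho(m)=1$. Therefore
\[
\Sigma_1=\Av(\tau_N\nu_wv)=\Av\bigl((\tau_N-\Av\tau_N)\,\nu_wv\bigr).
\]
Separating the greatest common divisor of $m$ and $m'$, we find
\[
\Av\tau_N^2\le\sum_{m,m'\le N}\frac{\rho(m)\rho(m')}{\operatorname{lcm}(m,m')}
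\le\Bigl(\sum_{m\le N}\frac{\rho(m)}m\Bigr)^3\ll\delta^{-3}.
\]
If $N'>N^{1/\delta}$, then $\tau_N$ and $\tau_{N'}$ have coprime periods, so
they are orthogonal once their means are subtracted. Apply \eqref{eq:bessel} to
the fixed function $\nu_wv/(2w)$. It shows that $\Sigma_1\to0$ along every
sequence with $N_{i+1}>N_i^{1/\delta}$. Every sequence tending to infinity has
such a subsequence, so $\Sigma_1=o(1)$.

\subsection*{The sum $\Sigma_2$}
Fix $0<\eta<1$. Cover $(z,N/z]$ by $O(\eta^{-1}\log N)$ intervals
$(M/(1+\eta),M]$ with $z<M\le N/z$. For $m$ in such an interval we have
$\rho(m)/m\le2V\nu_z(m)/M$. Moreover, by the prime number theorem, replacing
$\E_{n\le N/m}$ by $\E_{n\le N/M}$ changes the inner average by $O(\eta)$ when
$N$ is large. By \eqref{eq:rough},
\[
\|\Sigma_2\|\ll\frac\eta\delta+\frac1{\eta\delta}\,\sup_{z<M\le N/z}
\E_{m\le M}\,\nu_z(m)\,\bigl\|\E_{n\le N/M}\,\Lambda(n)u_W(m,n)\bigr\| .
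\]
Both $M$ and $N/M$ are at least $z$, which tends to infinity. By
Cauchy--Schwarz and Proposition \ref{prop:II}, the supremum tends to $0$ as
$N\to\infty$ and then $w\to\infty$. Since $\eta$ is arbitrary,
$\lim_w\limsup_N\|\Sigma_2\|=0$.

\medskip
Inserting the three estimates in \eqref{eq:split} gives
\[
\limsup_{w\to\infty}\limsup_{N\to\infty}
\bigl\|\E_{n\le N}\,\Lambda(n)u(n)-L_w\bigr\|\ll\delta^{-1}e^{-c_0/(6\delta)} .
\]
Letting $\delta\to0$ proves \eqref{eq:goal}.\qed

\section{Proof of Theorem \ref{thm:rec}}

Take the system and the set $A$ given by the correspondence principle, and put
\[
c(n)=\mu\Bigl(A\cap\bigcap_jT^{-P_j(n)}A\Bigr).
\]
We first deduce from (B) that there is $H\in\N$ such that
\begin{equation}\label{eq:unif}
\sum_{n\le H}c(mn)\ge1/H\qquad\text{for all }m\in\N .
\end{equation}
If not, there is a sequence of integers $m$ along which $c(mn)\to0$ for every
$n\ge1$. Write $P_j(n)=\sum_{i=1}^da_{ji}n^i$ with $a_{ji}\in\Z^\ell$. For each
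$m$, push $\mu$ forward to $\{0,1\}^{\Z^{\ell d}}$ by the map $x\mapsto\xi$,
where
\[
\xi(v_1,\dots,v_d)=1_A\bigl(T^{mv_1+m^2v_2+\dots+m^dv_d}x\bigr)
\qquad(v_i\in\Z^\ell).
\]
A weak$^*$ limit point of these measures is shift-invariant and gives the
cylinder $\{\xi(0)=1\}$ measure $\mu(A)>0$. For every $n\ge1$ it gives measure
$\lim_mc(mn)=0$ to the cylinder
\[
\bigl\{\xi(0)=1\text{ and }\xi(a_{j1}n,\dots,a_{jd}n^d)=1\text{ for all }j\bigr\}.
\]
This contradicts (B), and proves \eqref{eq:unif}.

Average \eqref{eq:unif} over the multiples of any $W\in\N$. Since
$\Av_mc(Wmn)\le n\Av_mc(Wm)$, we obtain
\[
\Av_mc(Wm)\ge H^{-3}.
\]

Now let $W=w!$ and $z\ge w\ge2$. As $b=\pm1$ is coprime to $W$, we have
$\nu_z(Wn+b)=\frac W{\varphi(W)}\nu_z^{W,b}(n)$. Also $\nu_w^{W,b}=1$. The
functions $n\mapsto c(Wn)$ form an anti-uniform family by Lemma \ref{lem:pet}.
Keep only the residue class $b$ modulo $W$, and use Lemma \ref{lem:sieve} with
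$N\to\infty$ and then $\delta\to0$. This gives
\[
\Av_n\nu_z(n)c(n-b)
\ge\frac1{\varphi(W)}\Av_n\nu_z^{W,b}(n)c(Wn)
\ge\frac{H^{-3}-O(w^{-2^{-s}})}{\varphi(W)},
\]
with $s$ and the implied constant independent of $w$ and $z$. Fix $w$ so that
the right side is positive, and let $z\to\infty$. Applying Theorem
\ref{thm:conv} to $u(n)=1_A\prod_jT^{P_j(n-b)}1_A$ and integrating over $X$, we
conclude that
\[
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}c(p-b)>0 .
\]
So $c(p-b)>0$ for a set of primes of positive lower relative density. The
correspondence principle completes the proof.\qed

\end{document}
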